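\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{The volume and the typical points of the\\ alternating sign matrix polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic logarithmic volume of the $n\times n$ alternating sign
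matrix polytope and describe a uniformly random point of it. The corner sums of
such a point have a continuously differentiable limit shape. In contrast with a
random vertex, a random point has no frozen region: every partial row or column
sum in the bulk has its mean bounded away from $0$ and $1$. Our main theorem is
that every corner sum in the bulk has variance of exact order $\log n$. The
proofs use convexity and monotonicity in place of exact formulas.
\end{abstract}

\section{Introduction and background}
\label{sec:back}

The alternating sign matrix polytope was introduced by Striker~\cite{Striker}
and by Behrend and Knight~\cite{BK} as a counterpart of the Birkhoff polytope
$B_n$, whose vertices are the permutation matrices. Striker carried the main
combinatorial theorems about $B_n$ over to it, including the inequality
description, the facets and the face lattice. Here we turn to the metric
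questions: how large is the polytope, and what do most of its points look like?

\begin{definition}
An \emph{alternating sign matrix} (ASM) is a square matrix over $\{0,1,-1\}$ in
which the nonzero entries of each row and each column read $1,-1,1,\ldots,-1,1$.
The polytope $ASM_n$ is the convex hull of the ASMs of order $n$. Its
\emph{volume} is the volume of its projection to the upper left
$(n-1)\times(n-1)$ block. The \emph{corner sums} of a matrix $X=\{x_{ij}\}$ are
\[X[i,j]=\sum_{i'\le i}\sum_{j'\le j}x_{i'j'},\qquad 0\le i,j\le n.\]
\end{definition}

For the Birkhoff polytope, with volume normalized in the same way, the following
are known.
\begin{itemize}
\item $\log\vol B_n=-n^2\log n+n^2+O(n\log n)$, and Canfield and McKay give the
full asymptotic formula~\cite{CM}.
\item By symmetry, the barycenter of $B_n$ has all entries equal to $1/n$.
\item An entry of a uniform point of $B_n$, multiplied by $n$, is asymptotically
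exponential~\cite{CDS}.
\end{itemize}
Permuting rows does not preserve $ASM_n$, and even its barycenter is not known.
Work on its volume has concerned small $n$ or special faces~\cite{BK,Iz,MMS}.
We prove the following for a uniform point $X$ of $ASM_n$. The \emph{bulk} is the
set of positions with $\eps n\le i,j\le(1-\eps)n$, for any fixed $\eps>0$.
\begin{itemize}
\item $\log\vol ASM_n=-\kappa n^2+O(n^{23/12}\log n)$, where $\kappa$ is the
minimum of a strictly convex variational problem (Theorem~\ref{thm:volume}).
\item The rescaled corner sums converge to a function which is $C^1$ in the open
unit square, with both partial derivatives strictly between $0$ and $1$
(Theorem~\ref{thm:shape}).
\item Each individual partial row or column sum in the bulk has mean in
$[\delta,1-\delta]$, with $\delta>0$ independent of $n$
(Theorem~\ref{thm:bary}).
\item In the bulk, $c\log n\le\Var X[i,j]\le C\log n$ (Theorem~\ref{thm:var}).
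\end{itemize}
The last statement is the main one. The usual martingale argument gives only
$\Var X[i,j]=O(n)$. We do not obtain a closed form for $\kappa$ or for the limit
shape, and we do not prove that the fluctuations are asymptotically Gaussian.

A uniform \emph{vertex} of $ASM_n$ behaves differently. It vanishes in four
corner regions of positive area~\cite{AggIce}. Its limit shape and the
fluctuations of its frozen boundary have recently been determined~\cite{BO,Liao}.
Those results rest on the exact solvability of square ice, and we know of no such
structure for the interior of the polytope.

A uniform point of $ASM_n$ is a random surface with the \emph{hammock potential}
of Brascamp, Lieb and Lebowitz~\cite{BLL}. Qualitative variational principles for
random surfaces are available in great generality~\cite{CKP,Sheffield,LT}, so the
existence of $\kappa$ and of a limit shape is to be expected. For the hammock
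potential with flat boundary conditions, logarithmic lower bounds on the variance
were proved in~\cite{MiP,CAP}. The upper bounds of Magazinov and Peled~\cite{MP}
require a strictly convex potential. A recent preprint~\cite{OAI} obtains a
Gaussian free field limit on the triangular lattice, to our knowledge for
macroscopically flat surfaces. For $ASM_n$ the limit shape is curved and the
boundary values have extreme slope. Most of our work goes into showing that this
degeneracy does not reach the bulk at any scale.

Section~\ref{sec:height} fixes notation. Section~\ref{sec:properties} proves
variance bounds under a hypothesis on the mean. Section~\ref{sec:volume} applies
them on the torus and derives a variational principle with a power error term.
Section~\ref{sec:shape} shows that the limit shape is nondegenerate, and
Section~\ref{sec:bary} carries this down to single edges, which verifies the
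hypothesis. Section~\ref{sec:fluct} proves the main theorem. We credit borrowed
ideas where they are used.

\section{The height function description of the ASM polytope}
\label{sec:height}

By~\cite[Theorem 2.1]{Striker}, a real matrix lies in $ASM_n$ exactly when its
rows and columns sum to $1$ and their partial sums lie in $[0,1]$. Put
\[h(i,j)=2X[i,j]-i-j.\]
The increment of $h$ along an edge of the grid is $2r-1$, where $r$ is a partial
sum. So $ASM_n$ is identified with the set of functions on $\{0,\ldots,n\}^2$
that equal $-|i-j|$ on the boundary and have all increments in $[-1,1]$.

\begin{definition}
The \emph{slack} of a lattice function $h$ on an edge $e=xy$ is
$s_e=1-|h(x)-h(y)|$. The function is \emph{$\tau$-deep} if all its slacks are at
least $\tau$, and \emph{admissible} if it is $0$-deep. The \emph{depth} of a
vector $\xi\in\R^2$ is $1-|\xi|_\infty$, and $S=(-1,1)^2$. A Lipschitz function
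on a plane domain is \emph{admissible} if its gradient lies in $\overline S$
almost everywhere.
\end{definition}

We extend lattice functions bilinearly, which preserves admissibility. For a
finite set $\Lambda\subset\Z^2$, let $K(\Lambda,b)$ be the polytope of functions
that equal $b$ off $\Lambda$ and have nonnegative slack on the edges meeting
$\Lambda$. Let $|K|$ be its volume for the measure
$\prod_{x\in\Lambda}dh(x)/2$. For the polytope above, $|K|=\vol ASM_n$. If $h$ is
uniform on $K(\Lambda,b)$ and $\Lambda'\subset\Lambda$, then given its values off
$\Lambda'$ it is uniform on $K(\Lambda',h)$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] The function $b\mapsto\log|K(\Lambda,b)|$ is concave, nonpositive,
and unchanged by adding a constant to $b$. It is at least
$|\Lambda|\log(\tau/2)$ if $K$ contains a function with slack at least $\tau$ on
the edges meeting $\Lambda$.
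\item[(F2)] The mean $\E h(x)$ is nondecreasing in $b$. Hence changing $b$ by at
most $t$ changes $\E h(x)$ by at most $t$.
\item[(F3)] If $\Lambda$ lies in a square of side $L$, then
$\Prob(|h(x)-\E h(x)|\ge t)\le2e^{-t^2/2L}$.
\end{enumerate}
Concavity in (F1) is the Brunn--Minkowski inequality. Fact (F2) holds because
single-site resampling preserves order. Fact (F3) follows from (F2) and Azuma's
inequality, by revealing heights along a path from the boundary to $x$, as
in~\cite{CEP}.

Linear images of log-concave laws are log-concave. For such laws we need the
following, with absolute constants.
\begin{enumerate}
\item[(L1)] If $Y\ge0$ is log-concave, then $\Prob(Y\le t)\le Ct/\E Y$
\cite{Latala}.
\item[(L2)] A log-concave density on $\R$ with standard deviation $s$ is at least
$c/s$ within distance $s/9$ of its mean~\cite[Section 5]{LV}.
\item[(L3)] A log-concave density on $\R^k$ with differential entropy $H$ is at
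most $e^{k-H}$~\cite{BM}.
\end{enumerate}
Throughout, $c$ and $C$ are positive constants that may change from line to line.
They never depend on the size of the system.

\section{Properties of random height functions}
\label{sec:properties}

We will need periodic height functions as well. Let $T_N$ be the polytope of
admissible functions on $\Z^2$, modulo constants, that satisfy
$h(x+Ny)=h(x)+N\xi\cdot y$ for all $x,y\in\Z^2$ and some \emph{slope} $\xi$. For
$p\in\R^2$, let $\mu_{N,p}$ be the probability measure on $T_N$ with density
proportional to $e^{N^2p\cdot\xi}$.

\begin{definition}
Suppose either (a) $h$ is uniform on $K(\Lambda,b)$ and $R\subset\Lambda$ is a
square, or (b) $h$ has law $\mu_{N,p}$ and $R$ is the torus $\Z^2/N\Z^2$. We call
$h$ \emph{$\delta$-regular on $R$} if $|\E(h(x)-h(y))|\le1-\delta$ for every edge
$xy$ meeting $R$.
\end{definition}

\begin{theorem}
\label{thm:regular}
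Let $h$ be $\delta$-regular on $R$.
\begin{enumerate}
\item[(a)] If $R$ is a square of large side $r$, and $x,y\in R$ are at distance
at least $\eps r$ from its boundary, then
\[\Var(h(x)-h(y))\le C\log r,\qquad \Var h(x)\ge c\log r.\]
\item[(b)] If $R$ is the torus, and $N$ is a large multiple of a certain integer
$a(\delta)$, then $cN^{-2}\le\Var(\theta\cdot\xi)\le CN^{-2}$ for every unit
vector $\theta$.
\end{enumerate}
The constants depend only on $\delta$ and $\eps$.
\end{theorem}

We first show that nearly tight edges are rare. For flat boundary conditions,
estimates of this kind were proved by other methods in~\cite{MiP,CAP}.

\begin{lemma}
\label{lem:rare}
If $h$ is $\delta$-regular on $R$, there is $B=B(\delta)$ such that for every set
$F$ of pairwise disjoint edges in $R$ and all $t_e>0$,
\[\Prob(s_e\le t_e\text{ for all }e\in F)\le\prod_{e\in F}Bt_e.\]
\end{lemma}

\begin{proof}
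Given all the other heights (and the slope, on the torus), the height at $v\in R$
is uniform on an interval. This interval is at least as long as the smallest
slack at $v$. That slack is the minimum of eight nonnegative log-concave
variables with means at least $\delta$. By (L1), the conditional entropy of
$h(v)$ is at least $-C(\delta)$. The edges of $F$ are disjoint, so by the chain
rule the vector of increments along $F$ has entropy at least $-C(\delta)|F|$. By
(L3) its density is at most $e^{(1+C(\delta))|F|}$. Integrate this bound.
\end{proof}

For the upper bounds we gain strict convexity by integrating out some of the
heights, a device that goes back to~\cite{BLL}. We use two published
inequalities.

The first is the quantile Brascamp--Lieb inequality~\cite[Theorem 1.1]{MP}. Let
$Y$ have density $e^{-f}$ with $f$ convex, and let $\lambda$ be a linear form.
Suppose that, with probability at least $1/2$, the Alexandrov Hessian satisfies
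$\lambda(\beta)^2\le t\,\Hess f(Y)[\beta,\beta]$ for all $\beta$. Then
$\Var\lambda(Y)\le Ct$, with $C$ absolute.

The second is the refined Brunn--Minkowski inequality~\cite{FMP}. For convex
bodies $E,F\subset\R^d$, put $\lambda=(|E|/|F|)^{1/d}$ and
$\mathcal A=\min_g|E\triangle(\lambda F+g)|/|E|$. If $1/2\le\lambda\le2$, then
$|E+F|^{1/d}\ge(|E|^{1/d}+|F|^{1/d})(1+c_d\mathcal A^2)$. Comparing arithmetic
and geometric means gives
\begin{equation}
\label{eq:fmp}
2\log\left|\tfrac12(E+F)\right|-\log|E|-\log|F|
\ge c_d'\left(\mathcal A^2+(\lambda-1)^2\right).
\end{equation}

Let $Q_m=\{0,\ldots,m\}^2$. For boundary values $b$ on $Q_m$, write
\[\Phi_m(b)=\log|K(\{1,\ldots,m-1\}^2,b)|.\]
Fix a multiple $a$ of $8$ and a number $\alpha\in(0,1)$. Call a function on $Q_a$
\emph{good} if it is $\alpha$-deep and every straight segment of $a/2$ edges has
total slack at least $4$.

\begin{lemma}
\label{lem:cell}
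Let $b$ be the boundary values of a good function on $Q_a$, and let $m,m'$ be
midpoints of two sides. For every $\beta$,
\[\liminf_{t\to0}\frac{2\Phi_a(b)-\Phi_a(b+t\beta)-\Phi_a(b-t\beta)}{t^2}
\ge c\,(\beta(m)-\beta(m'))^2,\]
where $c>0$ depends only on $a$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $h$ be the good function, let $K(b)$ be the polytope of extensions of $b$,
and put $\alpha'=\alpha/4a$. We claim that for each edge $e$ on the middle row or
column, some $h_e\in K(b)$ has slack $0$ on $e$ and slack at least $\alpha'$ on
all other edges.

Write $e=xy$, where $x$ and $y$ are at distances $j$ and $j+1\le a/2$ from the
nearest midpoint $m_0$. Prescribe $b$ on the boundary, $h(x)$ at $x$, and
$H=h(x)\pm1$ at $y$. Choose the sign so that $|H-b(m_0)|\le\max(1,j-1)$. Let
$z\ne x$ be a boundary vertex.
\begin{itemize}
\item If $z$ is on the side containing $m_0$, then $|H-b(z)|\le|y-z|_1-\alpha$.
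For $j=0$ this uses that $b$ is $\alpha$-deep along that side.
\item Otherwise some shortest path from $y$ to $z$ contains a straight segment of
$a/2$ edges. Since $|H-h(y)|\le2$, we get $|H-b(z)|\le|y-z|_1-2$.
\end{itemize}
In $Q_a\setminus e$ the vertices $x$ and $y$ are at distance $3$. So the
prescribed values are $(1-\alpha')$-Lipschitz for the graph metric of
$Q_a\setminus e$. Any extension with the same constant serves as $h_e$.

Normalize $b(m)=0$, and apply \eqref{eq:fmp} to $E=K(b+t\beta)$ and
$F=K(b-t\beta)$. Note that $\frac12(E+F)\subseteq K(b)$. As $t\to0$ we have
$\lambda\to1$, and the optimal translation $g$ tends to $0$. In the cube of
radius $\alpha'/8$ about $h_e$, the sets $E$ and $\lambda F+g$ are then
half-spaces with parallel boundaries. The distance between these boundaries is
therefore at most $C\mathcal A$. For an interior edge $xy$ of the middle row or
column, and for an edge $m_0y$ at a midpoint, this says
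\[|g(x)-g(y)|\le C(\mathcal A+|\lambda-1|),\qquad
|g(y)-2t\beta(m_0)|\le C(\mathcal A+|\lambda-1|).\]
Summing along a path from $m$ to $m'$ gives
$|t|\,|\beta(m)-\beta(m')|\le C(\mathcal A+|\lambda-1|)$. Now use
\eqref{eq:fmp}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:regular}]
Tile $R$, apart from a margin of width less than $a$, by translates of $Q_a$,
called \emph{cells}. A cell on which $h$ is not good contains either an edge with
slack below $\alpha$, or $a/8$ alternate edges of a segment, each with slack
below $32/a$. By Lemma~\ref{lem:rare}, any $k$ given disjoint cells all fail to
be good with probability at most
\[\left(2(a+1)^2\left(B\alpha+2^{a/4}(32B/a)^{a/8}\right)\right)^k.\]
Join cells sharing a side by a \emph{bond}, and call the bond \emph{open} if both
cells are good. Taking $a$ large and then $\alpha$ small, we may assume that any
$k$ given bonds are all closed with probability at most $\eta^k$, where $\eta$ is
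as small as we like.

Integrate out the interiors of the cells. The remaining variables have a density
$e^{-f}$. On its domain, $f$ is an affine function minus the sum of the functions
$\Phi_a$ of the cells. Given a perturbation $\beta$ of these variables, let
$v(Q)$ be its value at the midpoint of the left side of the cell $Q$. Adjacent
cells share a midpoint, so Lemma~\ref{lem:cell} gives, almost surely,
\begin{equation}
\label{eq:hess}
\Hess f[\beta,\beta]\ge c\sum_{QQ'\text{ open}}(v(Q)-v(Q'))^2.
\end{equation}

(a) Moving $x$ and $y$ by $O(a)$, we may assume that they are the left midpoints
of cells $Q_x$ and $Q_y$. Let $d(e)$ be $1$ plus the distance, in cells, from the
bond $e$ to $\{Q_x,Q_y\}$. For each $t$ between $v(Q_x)$ and $v(Q_y)$, the edge
boundary of $\{v>t\}$ contains a self-avoiding dual path separating $Q_x$ from
$Q_y$. If the path is closed, it surrounds one of them. Otherwise it reaches the
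boundary of $R$ and has length at least $cr/a$. In both cases it has a subpath of
some length $k\ge1$ on which $d(e)\le C_1k$, where $C_1=C_1(\eps)$.

There are at most $Ck^23^k$ such subpaths of length $k$. If $\eta$ is small, then
with probability at least $1/2$ every one of them, for every $k$, has at least
$k/2$ open bonds. On this event, integrating over $t$ gives
\[\frac{|v(Q_x)-v(Q_y)|}{2C_1}\le\sum_{e\text{ open}}\frac{|\nabla v(e)|}{d(e)}
\le C\sqrt{\log r}\,\Big(\sum_{e\text{ open}}|\nabla v(e)|^2\Big)^{1/2}.\]
The bound follows from \eqref{eq:hess} and the quantile Brascamp--Lieb
inequality.

(b) Put $N'=N/a$. With probability at least $1/2$, every self-avoiding dual path
of length $N'$ has at least $N'/2$ open bonds. Let $\beta$ have slope $\zeta$,
and consider a strip of $MN'\times N'$ cells in the plane. The levels $t$
separating the values of $v$ at its two ends form an interval of length
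$MN|\zeta_1|-O(1)$ as $M\to\infty$. Each such level gives a dual crossing from
top to bottom. Hence the sum of $|\nabla v(e)|$ over the open bonds of the strip
is at least $\frac12N'(MN|\zeta_1|-O(1))$. Apply the Cauchy--Schwarz inequality,
divide by $M$, and let $M\to\infty$. The sum in \eqref{eq:hess} is then at least
$N^2\zeta_1^2/8$. The same holds for $\zeta_2$, and we conclude as in (a).
\end{proof}

The lower bounds come from a deformation that moves nearly tight clusters
together, in the spirit of Richthammer~\cite{Ri} and Mi\l o\'s and
Peled~\cite{MiP}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:regular}]
Consider a density proportional to $e^{\lambda(h)}$ on a polytope, with $\lambda$
linear. Let $g$ be a Lipschitz vector field such that $h\mapsto h+tg(h)$ maps the
polytope into itself for all small $t$ of either sign. This map is injective for
small $t$. So for smooth $f\ge0$,
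\[\E\left[f(h+tg)\,e^{t\lambda(g)}\det(I+tDg)\right]\le\E f,\]
with equality at $t=0$. Put $J=\operatorname{div}g+\lambda(g)$. The first order
term gives $\E[\partial_gf+fJ]=0$. For $f=1$ this says $\E J=0$, and the second
order term gives $\E J^2\le\E\tr(Dg)^2$, where $\tr(Dg)^2$ is the trace of the
squared matrix. Hence, for affine $f$,
\begin{equation}
\label{eq:cr}
(\E\,\partial_gf)^2\le\Var f\cdot\E\tr(Dg)^2.
\end{equation}

In case (a), put $r'=\eps r/2$ and $v(y)=\log_+\big(r'/(1+|y-x|)\big)/\log r'$.
In case (b), put $r=N$ and $v(y)=\theta\cdot y$, and work with the lift to
$\Z^2$. Fix a small $\alpha>0$. Let $d_h(y,z)$ be the least total slack of a path
in $R$ from $y$ to $z$, and let $k_{yz}=(1-d_h(y,z)/\alpha)_+$. Let $s_*$ be the
least total slack of a self-avoiding path of $\lfloor\sqrt r\rfloor$ edges in
$R$, and let $\chi=\min(1,(s_*/\alpha-1)_+)$. Define
\[g_y=\chi\,\frac{\sum_zk_{yz}v(z)}{\sum_zk_{yz}}\quad(y\in R),
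\qquad g_y=0\quad(y\notin R).\]

Where $\chi>0$, we have $k_{yz}=0$ for $|y-z|_1\ge\sqrt r$. Also $k_{yy}=1$. So
$g$ is Lipschitz, and in case (a) it vanishes near the boundary of $R$. For an
edge $e=yy'$ we have $|d_h(y,z)-d_h(y',z)|\le s_e$, so $|g_y-g_{y'}|\le r^Cs_e$.
Thus $g$ is a field of the required kind.

By Lemma~\ref{lem:rare}, for small $\alpha$ we have
$\Prob(\chi<1)\le e^{-c\sqrt r}$. On this event $|\tr(Dg)^2|\le r^C$. By the same
lemma, the cluster $\mathcal C_y$ of $y$, formed by the edges of $R$ with slack
at most $\alpha$, has a size with uniformly exponential tails.

Now suppose $\chi=1$. In case (b) the slope of $g$ is then constant, and working
modulo constants does not affect the trace. So in both cases
$\tr(Dg)^2\le\sum_{y,w}(\partial_wg_y)^2$ almost surely, where $\partial_w$ is
the derivative in $h(w)$. The derivative $\partial_wk_{yz}$ is at most $2/\alpha$
in size, and vanishes unless $w,z\in\mathcal C_y$. Therefore
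\[\sum_w(\partial_wg_y)^2\le C|\mathcal C_y|^4
\sum_{e\subset\mathcal C_y}|\nabla v(e)|^2.\]
Summing over $y$ gives
$\E\tr(Dg)^2\le C\sum_{e\subset R}|\nabla v(e)|^2+O(e^{-c\sqrt r})$.

In case (a) this is at most $C/\log r$, while $\E g_x\to1$. In case (b) it is at
most $CN^2$, while the slope of $g$ is $\chi\theta$. Apply \eqref{eq:cr} with
$f=h(x)$ and $f=\theta\cdot\xi$ respectively.
\end{proof}

\section{The volume of the ASM polytope}
\label{sec:volume}

The constant $\kappa$ is built from the volumes of polytopes with affine boundary
values. For $\xi\in S$ and $m\ge4$, put
\[\sigma_m(\xi)=-m^{-2}\,\Phi_m(x\mapsto\xi\cdot x).\]

\begin{lemma}
\label{lem:stable}
Let $b$ be the boundary values of a $\tau$-deep function on $Q_m$. If
$0<\lambda\le1$ and $|b'-b|\le\lambda\tau/4$, then
$|\Phi_m(b')-\Phi_m(b)|\le\lambda m^2\log(4/\tau)$.
\end{lemma}

\begin{proof}
By (F1), the function $t\mapsto\Phi_m(b+t(b'-b))$ is concave. For
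$|t|\le1/\lambda$ its values lie in $[-m^2\log(4/\tau),0]$. The bound follows.
\end{proof}

\begin{proposition}
\label{prop:sigma}
The functions $\sigma_m$ converge to a convex function $\sigma\ge0$ on $S$, which
is invariant under the symmetries of $S$. If $\xi$ has depth $\tau$, then
\begin{equation}
\label{eq:sigma}
0\le\sigma(\xi)-\sigma_m(\xi)\le\frac Cm\log\frac m\tau,\qquad
\log\frac1{e\tau}\le\sigma(\xi)\le\log\frac2\tau.
\end{equation}
On each compact convex subset of $S$, the function $\sigma$ is uniformly convex
and has a Lipschitz gradient.
\end{proposition}

\begin{proof}
Let $Z_N(\xi)$ be the volume of the slice of $T_N$ with slope $\xi$, normalized
by $h(0)=0$. Let $m$ divide $N$, and tile the torus by translates $Q$ of $Q_m$.
The boundaries of the tiles form the \emph{skeleton}. For $h$ uniform on the
slice, the chain rule for entropy gives
\begin{equation}
\label{eq:chain}
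\log Z_N(\xi)=\text{(entropy of the skeleton heights)}
+\sum_Q\E\,\Phi_m(h|_{\partial Q}).
\end{equation}
The first term is nonpositive, since each height lies in an interval of length
$2$ determined by a neighbor, and our reference measure is $dh/2$. By translation
invariance $\E h(x)=\xi\cdot x$. Jensen's inequality therefore bounds the sum by
$-N^2\sigma_m(\xi)$.

For a bound in the other direction, keep the skeleton heights within $\tau/4m$ of
$\xi\cdot x$ and use Lemma~\ref{lem:stable} with $\lambda=1/m$. We obtain
\begin{equation}
\label{eq:torus}
\sigma_m(\xi)\le-N^{-2}\log Z_N(\xi)\le\sigma_m(\xi)+\frac Cm\log\frac m\tau.
\end{equation}
Applying this to $m$ and $m'$ with $N=mm'$ proves convergence and the first part
of \eqref{eq:sigma}.

The upper bound on $\sigma$ is (F1). For the lower bound, say $\xi_1=1-\tau$.
Each interior row of $Q_m$ then ranges over a subset of a simplex of normalized
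volume $(m\tau/2)^{m-1}/(m-1)!\le(e\tau)^{m-1}$. So
$\sigma_m\ge(1-1/m)^2\log(1/e\tau)$.

Now put $\Lambda_N(p)=N^{-2}\log\int Z_N(\xi)e^{N^2p\cdot\xi}\,d\xi$. By the
bounds just proved and Laplace's method, $\Lambda_N$ converges to the Legendre
transform $\sigma^*$. Moreover, for $|p|\le M$ the slope under $\mu_{N,p}$
concentrates in a fixed compact subset of $S$. By translation invariance,
$\mu_{N,p}$ is therefore $\delta(M)$-regular for large $N$. The Hessian of
$\Lambda_N$ is $N^2$ times the covariance of the slope. By
Theorem~\ref{thm:regular}(b), it lies between $cI$ and $CI$ on $\{|p|\le M\}$
along a sequence of values of $N$. So $\sigma^*$ is uniformly convex with
Lipschitz gradient on bounded sets. The subgradients of $\sigma$ are bounded on
compact subsets of $S$, and the last claim follows by duality.
\end{proof}

Set $\sigma=+\infty$ off $S$, and define the \emph{energy}
$\En(v)=\int\sigma(\nabla v)$. It is lower semicontinuous, and strictly convex
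where finite. So any boundary values that allow a finite energy have a unique
minimizer. Taking minima and maxima of two minimizers gives the \emph{comparison
principle}: minimizers that are ordered on the boundary are ordered everywhere.

\begin{proposition}
\label{prop:variational}
Let $L$ be large and $\tau=L^{-1/12}$. Let $d(z)$ be the distance from $z$ to the
boundary of $D=[0,L]^2$. Let $b$ be a lattice function on $D$ whose bilinear
extension has a gradient of depth at least $\tau d(z)/L$ almost everywhere. Put
$K=K(\{1,\ldots,L-1\}^2,b)$, and let $U$ be its barycenter. Let $E_b$ be the
least energy with the boundary values of $b$. Then
\[\big|\log|K|+E_b\big|\le C\tau L^2\log L,\]
and there is an admissible $w$ with these boundary values such that
\[\En(w)\le E_b+C\tau L^2\log L,\qquad|w-U|\le C\tau L.\]
\end{proposition}

\begin{proof}
Let $m=\lceil1/\tau\rceil$ and $\ell=\tau^{-7}$, and let $\eta$ be a smooth
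mollifier of radius $\ell$. Put $\chi=\min(1,(d/\tau L-1)_+)$ and
$D'=\{d\ge2\tau L\}$. For admissible $f$ with the boundary values of $b$, define
\[f^\circ=(1-\tau)f+\tau b,\qquad
f^\sharp=\chi\,(f^\circ*\eta)+(1-\chi)f^\circ.\]
Then $f^\sharp$ has the same boundary values, and $|f^\sharp-f|\le C\tau L$.
Since $\ell|\nabla\chi|\le\tau^4$, the gradient of $f^\sharp$ has depth at least
$\tau^2d/4L$. By \eqref{eq:sigma}, its energy outside $D'$ is at most
$C\tau L^2\log L$.

Near $D'$, the second derivatives of $f^\circ*\eta$ are at most $C/\ell$. So
within distance $2m$ of a point $z\in D'$, this function differs from its tangent
plane at $z$ by at most $C\tau^5$. That plane has depth at least $\tau^3/2$. Let
$b'$ be boundary values, on a square of side $m$ containing $z$, that are within
$L^{-2}$ of $f^\circ*\eta$. Lemma~\ref{lem:stable} and \eqref{eq:sigma} give
\begin{equation}
\label{eq:local}
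m^{-2}\Phi_m(b')=-\sigma(\nabla f^\sharp(z))+O(\tau\log L).
\end{equation}

\emph{Lower bound.} Let $f$ be the minimizer. Tile $D'$, apart from a margin of
width $m$, by translates of $Q_m$. Only $O(\tau L^2)$ sites are not interior to a
tile. Keep their heights within $L^{-2}$ of $f^\sharp$. This violates no
constraint, because $f^\sharp$ has slack at least $c\tau^2/L$ on every edge with
an interior endpoint. Averaging \eqref{eq:local} over $z$ in each tile gives
\[\log|K|\ge-\int_{D'}\sigma(\nabla f^\sharp)-C\tau L^2\log L.\]
By Jensen's inequality the integral is at most
$\En(f^\circ)\le E_b+\tau\En(b)$, and $\En(b)\le CL^2\log L$.

\emph{Upper bound.} Each of the $m^2$ translates of the $m$-grid gives a family
of tiles contained in $D$. As in \eqref{eq:chain}, we have
$\log|K|\le\sum_Q\Phi_m(U|_{\partial Q})$ for each family. Average over the
families. By (F1),
\[\Phi_m(U^\circ)\ge(1-\tau)\Phi_m(U)+\tau\Phi_m(b)
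\ge\Phi_m(U)-C\tau m^2\log L\]
on every tile. Hence
\[\log|K|\le m^{-2}\sum_x\Phi_m(U^\circ(x+\cdot))+C\tau L^2\log L,\]
where $x$ runs over the lattice points with $x+Q_m\subset D$.

The function $U^\circ$ is a bilinear extension. So for $z\in D'$, the function
$(U^\circ*\eta)(z+\cdot)$ on $Q_m$ is a convex combination of the functions
$U^\circ(x+\cdot)$. The weight of a given $x$ has integral at most $1$ over $z$.
Since $\Phi_m$ is concave and nonpositive,
\[\sum_x\Phi_m(U^\circ(x+\cdot))\le
\int_{D'}\Phi_m\big((U^\circ*\eta)(z+\cdot)\big)\,dz.\]
By \eqref{eq:local}, we get $\log|K|\le-\En(U^\sharp)+C\tau L^2\log L$. As
$\En(U^\sharp)\ge E_b$, both claims follow, with $w=U^\sharp$.
\end{proof}

Let $\Omega=(0,1)^2$. Let $u$ be the minimizer on $\Omega$ with boundary values
$-|x-y|$, and put $\kappa=\En(u)$. This is finite, because the function
\[b_0(x,y)=2xy-x-y\]
has these boundary values, and its gradient has depth at least twice the distance
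to $\partial\Omega$. Proposition~\ref{prop:variational} with $L=n$ and
$b=nb_0(\cdot/n)$ now gives the volume.

\begin{theorem}
\label{thm:volume}
$\log\vol ASM_n=-\kappa n^2+O(n^{23/12}\log n)$.
\end{theorem}

\section{The limit shape of the ASM polytope}
\label{sec:shape}

For the Birkhoff polytope the mean corner sums are $ij/n$, which corresponds to
$b_0$. For $ASM_n$ this role is played by $u$. Write $\varphi=(u+x+y)/2$ for the
corresponding corner sum function.

\begin{theorem}
\label{thm:shape}
If $X$ is uniform in $ASM_n$, then $\max_{i,j}|X[i,j]/n-\varphi(i/n,j/n)|\to0$ in
probability. The function $\varphi$ is $C^1$ in $\Omega$, and its gradient lies
in $(0,1)^2$ at every point of $\Omega$.
\end{theorem}

We first rule out segments of extreme slope.

\begin{lemma}
\label{lem:rigid}
For distinct $z,z'\in\Omega$ we have $|u(z)-u(z')|<|z-z'|_1$.
\end{lemma}

\begin{proof}
By uniqueness, $u(x,y)=u(y,x)=-1-u(1-x,y)=-1-u(x,1-y)$. If equality held in the
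lemma, $u$ would have slope $\pm1$ along a horizontal or vertical segment. By
these symmetries, we may assume that $\varphi$ is constant on a horizontal
segment.

For $0<\lambda<1$, the function $u(\lambda\,\cdot)/\lambda$ is a minimizer on
$\Omega$. Its boundary values are at most those of $u$, since $u\le-|x-y|$
everywhere. By comparison, $\varphi(\lambda z)\le\lambda\varphi(z)$. So
$\rho=\varphi/y$ is nondecreasing along rays from the origin.

Use the coordinates $\alpha=x/y$ and $\beta=(1-x)/y$. We have just shown that
$\rho$ is nonincreasing in $\beta$. Since $\rho(1-x,y)=1-\rho(x,y)$, it is also
nondecreasing in $\alpha$. Along a horizontal segment, $\alpha$ increases and
$\beta$ decreases. If $\rho$ is constant on the segment, it is therefore constant
on a small rectangle in the $(\alpha,\beta)$-plane. Then $\partial_xu=-1$ on an
open set, and the energy is infinite. This is a contradiction.
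\end{proof}

The next proof is a winding number argument of Rad\'o--Kneser--Choquet type,
compare~\cite{AN}. For a related regularity theory, with bounded surface tension,
see~\cite{DS}. Recall that a map $G\in W^{1,2}_{\rm loc}$ of a plane domain is
\emph{quasiregular} if $|DG|^2\le C\det DG$. By Sto\"ilow
factorization~\cite[Chapter 5]{AIM}, such a map is continuous and is either
constant or open. Moreover, if it omits a value on a circle, then it takes that
value inside the circle at most as many times as the image of the circle winds
around it.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
After rescaling, the functions $w$ of Proposition~\ref{prop:variational} form an
equicontinuous minimizing sequence. So they converge uniformly to $u$. Together
with (F3), this proves the first statement.

For the second, it suffices to show that each point of $\Omega$ has a
neighborhood in which $\nabla u$ stays in a compact subset of $S$. Then $u$
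solves $\operatorname{div}\nabla\sigma(\nabla u)=0$ there, and this equation is
uniformly elliptic by Proposition~\ref{prop:sigma}. The De Giorgi--Nash
theorem~\cite[Chapter 8]{GT}, applied to difference quotients, shows that $u$ is
$C^1$. By symmetry we need only bound $\partial_xu$.

\emph{Approximation.} For $k\ge1$ and $\xi\in\R^2$, put
\[F_k(\xi)=\min_{\zeta\in S}\left(\sigma(\zeta)+k|\xi-\zeta|^2\right)+|\xi|^2/k.\]
This function is uniformly convex, has a Lipschitz gradient, and satisfies
$\nabla F_k(0)=0$. Let $u_k$ minimize $\int_\Omega F_k(\nabla v)$ over
$v\in u+H^1_0$. The field $p_k=\nabla F_k(\nabla u_k)$ is divergence free, so
$p_k=(\partial_y\psi_k,-\partial_x\psi_k)$ for some $\psi_k\in H^1$. For
$\xi\in\R^2$, put $q=\nabla F_k(\xi)$ and
\[G_\xi(x,y)=\big(u_k-\xi_1x-\xi_2y\big)+i\big(\psi_k-q_1y+q_2x\big).\]
Its Jacobian is $(\nabla u_k-\xi)\cdot(p_k-q)$, so $G_\xi$ is quasiregular.
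Taking $\xi=0$ shows that $u_k$ and $\psi_k$ are continuous and obey the maximum
and minimum principles.

We have $\int F_k(\nabla u_k)\le\kappa+2/k$. So the $u_k$ are bounded in $H^1$.
The minimum in the definition of $F_k$ increases to $\sigma$, so every weak limit
has energy at most $\kappa$ and equals $u$. An $H^1$-bounded family obeying these
two principles in the plane is locally equicontinuous, by the Courant--Lebesgue
lemma. Hence $u_k\to u$ locally uniformly.

By convexity, for all $\xi\in\R^2$ and $\zeta\in S$,
\begin{equation}
\label{eq:support}
\nabla F_k(\xi)\cdot(\xi-\zeta)\ge F_k(\xi)-F_k(\zeta)\ge-\sigma(\zeta)-2.
\end{equation}
Let $d$ be the distance to $\partial\Omega$. Take $\xi=\nabla u_k$ and
$\zeta=\nabla b_0+d\,p_k/|p_k|$, which has depth at least $d$. Since
$\int p_k\cdot\nabla(u_k-b_0)=0$, we get
\begin{equation}
\label{eq:flux}
\int_\Omega d\,|p_k|\le\int_\Omega\big(\log(2/d)+2\big)\le C.
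\end{equation}

\emph{The slope bound.} Fix a closed disc $B(z_0,4r)\subset\Omega$. We claim that
for some $\delta>0$ and all large $k$, the horizontal difference quotients of
$u_k$ in $B(z_0,r)$ are at most $1-\delta$ in absolute value. Letting
$k\to\infty$ will then finish the proof.

Suppose not. Along a subsequence, there are points $z_1\ne z_2$ on a horizontal
line in $B(z_0,r)$ whose difference quotient $\xi_1$ has $|\xi_1|\ge1-o(1)$. The
map $\xi_2\mapsto\partial_2F_k(\xi_1,\xi_2)$ is onto $\R$. So we can choose
$\xi_2$ such that
\[G_\xi(z_1)=G_\xi(z_2).\]
We have $|q|\to\infty$. Otherwise $F_k(\xi)\le C+C|\xi|$ along a subsequence,
which is impossible because $\sigma\to\infty$ at $\partial S$.

Put $\omega=q/|q|$. For unit vectors $\omega'$ with $\omega'-\omega\to0$, we
claim that
\begin{equation}
\label{eq:normal}
\xi\cdot\omega'\ge|\omega'|_1-o(1).
\end{equation}
If $\xi$ stays bounded, divide \eqref{eq:support} by $|q|$ and let $\zeta$ range
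over $S$. If $|\xi|\to\infty$, note that $q$ is a positive multiple of
$\xi-\zeta'$ for some $\zeta'\in S$, so that $\omega-\xi/|\xi|\to0$.

By \eqref{eq:flux}, there is a circle $\Gamma$ about $z_1$, of radius
$r'\in(2r,3r)$, on which $\psi_k$ has oscillation at most $C$. By the maximum and
minimum principles, $|\psi_k-\psi_k(z_1)|\le C$ on $\Gamma$. So on $\Gamma$, the
imaginary part of $G_\xi-G_\xi(z_1)$ equals $-|q|\det(\omega,z-z_1)+O(1)$. It has
the sign of its leading term, except on two arcs of length $o(1)$ around
$z_1\pm r'\omega$.

By Lemma~\ref{lem:rigid} and compactness, $|u_k(z)-u_k(z_1)|\le|z-z_1|_1-c$ on
$\Gamma$. By \eqref{eq:normal}, the real part of $G_\xi-G_\xi(z_1)$ is therefore
negative on one of the two arcs and positive on the other. So $G_\xi(\Gamma)$
winds exactly once around $G_\xi(z_1)$. But this value is taken at both $z_1$ and
$z_2$, a contradiction.
\end{proof}

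\section{The barycenter of the ASM polytope}
\label{sec:bary}

Theorem~\ref{thm:shape} controls averages of partial sums over distances of order
$n$. To reach a single partial sum, we show that flatness passes from each scale
to the next. This strategy follows the large-scale regularity theory of Armstrong
and Smart~\cite{AS} and Aggarwal's local law for lozenge tilings~\cite{AggLoz}.
The deterministic step is a small perturbation result in the spirit
of~\cite{Savin}.

\begin{lemma}
\label{lem:flat}
For every compact $A\subset S$ there are $\eps_*,\theta,C>0$ with the following
property. Let $\eps\le\eps_*$, and let $P$ be affine with gradient in $A$. Let
$w$ be admissible on $[-1,1]^2$, with energy at most $\eps^5$ above the minimum
for its boundary values. If $|w-P|\le\eps$ on the boundary, then there is an
affine $P'$ such that
\[|\nabla P'-\nabla P|\le C\eps,\qquad
|w-P'|\le\theta\eps/4\quad\text{on }[-\theta,\theta]^2.\]
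\end{lemma}

\begin{proof}
Let $A'\subset S$ be a compact convex neighborhood of $A$. Put
$\sigma(\xi|\zeta)=\sigma(\xi)-\sigma(\zeta)-\nabla\sigma(\zeta)\cdot(\xi-\zeta)$.
For $\zeta\in A'$, Proposition~\ref{prop:sigma} gives
\[\sigma(\xi|\zeta)\ge c|\xi-\zeta|^2\quad(\xi\in\overline S),\qquad
\sigma(\xi|\zeta)\le C|\xi-\zeta|^2\quad(\xi\in A').\]
The first bound extends from nearby $\xi$ to all of $\overline S$ by convexity.

We begin with an approximate comparison principle. Let $v$ be a minimizer with
gradient in $A'$ on a disc or square $D\subseteq[-1,1]^2$. Then
\begin{equation}
\label{eq:compare}
\max_D|w-v|\le\max_{\partial D}|w-v|+C\eps^{5/4}.
\end{equation}
Indeed, let $t=\max_{\partial D}|w-v|$, and let $f=(w-v-t)_+$ on $D$ and $f=0$
elsewhere. Compare the energies of $w$ and $w-f$, and use
$\int\nabla\sigma(\nabla v)\cdot\nabla f=0$. This gives
$c\int|\nabla f|^2\le\eps^5$. Since $f$ is Lipschitz, the Poincar\'e inequality
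gives $(\max f)^4\le C\eps^5$. The other sign is similar.

In particular $|w-P|\le2\eps$ on the whole square. Put
$k(z)=8\eps(|z|-3/4)_+$, and let $\tilde w$ be the median of $P-k$, $w$ and
$P+k$. It equals $P$ for $|z|\le3/4$ and equals $w$ for $|z|\ge1$. Where it
differs from $w$, its gradient is within $8\eps$ of $\nabla P$. Comparing
energies, with the integrand $\sigma(\cdot|\nabla P)$, gives
\[\int_{|z|\le3/4}|\nabla w-\nabla P|^2\le C\eps^2.\]
So on some circle $|z|=r\in(1/2,3/4)$, the function $w-P$ has $H^1$ norm at most
$C\eps$. Its $C^{1/2}$ norm there is then at most $C\eps$. Given $\gamma>0$,
mollify it along the circle to get $f$ with $|f|\le2\eps$,
$|f-(w-P)|\le\gamma\eps$ and $\|f\|_{C^2}\le C_\gamma\eps$.

Let $v$ be the minimizer in the disc with boundary values $P+f$. At each point of
the circle, these values are touched from above and below by affine functions
with gradients within $C_\gamma\eps$ of $\nabla P$. Compare $v$ with these, and
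then with its own translates. This gives $|\nabla v-\nabla P|\le C_\gamma\eps$,
so $\nabla v\in A'$ if $\eps_*$ is small. Also $|v-P|\le2\eps$.

Now $v-P$ and its difference quotients solve linear equations in divergence form,
with ellipticity depending only on $A'$. The Caccioppoli and De Giorgi--Nash
estimates bound the $C^{1,\alpha}$ norm of $v-P$ on $|z|\le1/4$ by $C\eps$. Here
$C$ and $\alpha>0$ do not depend on $\gamma$. Let $P'$ be the tangent plane of
$v$ at $0$. By \eqref{eq:compare}, for $\theta\le1/8$,
\[|w-P'|\le C\eps\theta^{1+\alpha}+\gamma\eps+C\eps^{5/4}
\quad\text{on }[-\theta,\theta]^2.\]
Choose $\theta$, then $\gamma$, then $\eps_*$ small.
\end{proof}

From now on, $h$ is the height function of a uniform point of $ASM_n$.

\begin{proposition}
\label{prop:local}
For every compact $A\subset\Omega$ and $\eta>0$, there is $L_*$ such that the
following holds for large $n$. If $x\in nA$ is a lattice point and
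$L_*\le L\le n^{3/4}$, then with probability at least $1-\eta$,
\[|h(y)-h(x)-\nabla u(x/n)\cdot(y-x)|\le\eta L
\qquad\text{for all }|y-x|_\infty\le L.\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:flat} to a compact neighborhood of $\nabla u(A)$ in $S$,
obtaining $\eps_*$, $\theta$ and a constant $C_0$. Fix small $\eps,r>0$, and put
\[L_0=\lfloor rn\rfloor,\qquad L_{j+1}=\lfloor\theta L_j\rfloor,\qquad
\eps_j=\eps(3/4)^j+L_j^{-1/100}.\]
Stop at the last index $J$ with $L_J\ge L$. Then
$\sum_{j\le J}\eps_j\le4\eps+CL_*^{-1/100}$, which is as small as we like.

Let $D_j=x+[-L_j,L_j]^2$. Let $E_j$ be the event that some affine $P$ satisfies
\[|h-P|\le\eps_jL_j\ \text{ on }D_j,\qquad
|\nabla P-\nabla u(x/n)|\le2C_0\sum_{i<j}\eps_i.\]
If $r$ is small in terms of $\eps$, then $\Prob(E_0)\to1$ uniformly in $x$, by
Theorem~\ref{thm:shape}.

Condition on the heights off the interior of $D_j$, and suppose that some $P$ as
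above fits them on $\partial D_j$. Subtract a constant so that these boundary
values are $O(L_j)$. Multiply an admissible extension of them by $1-\tau$, where
$\tau=(2L_j)^{-1/12}$. Proposition~\ref{prop:variational} applies to the result.
By (F2), the function $w$ it provides is within $C\tau L_j$ of the conditional
mean of $h$.

After rescaling by $L_j$, the function $w$ is within $2\eps_j$ of $P$ on the
boundary. Its energy exceeds the minimum by at most
$C\tau\log L_j\le\eps_j^5$. So Lemma~\ref{lem:flat} applies with $2\eps_j$ in
place of $\eps$. By (F3), except with conditional probability
$CL_j^2e^{-cL_j^{1/3}}$, the function $h$ is within $L_j^{2/3}$ of its
conditional mean on all of $D_j$. In that case
\[|h-P'|\le\tfrac12\theta\eps_jL_j+C\tau L_j+L_j^{2/3}\le\eps_{j+1}L_{j+1}
\quad\text{on }D_{j+1},\]
provided that $L_*$ is large. Hence
$\Prob(E_j\setminus E_{j+1})\le CL_j^2e^{-cL_j^{1/3}}$.

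The sum of these bounds is small for large $L_*$. Since
$L\le L_J\le2L/\theta$, the event $E_J$ implies the stated inequality.
\end{proof}

\begin{theorem}
\label{thm:bary}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$ and
$\eps n\le i,j\le(1-\eps)n$, a uniform point $X$ of $ASM_n$ satisfies
\[\delta\le\E\sum_{j'\le j}x_{ij'}\le1-\delta,\qquad
\delta\le\E\sum_{i'\le i}x_{i'j}\le1-\delta.\]
\end{theorem}

\begin{proof}
Let $\nabla u$ have depth at least $\delta_0$ on $[\eps,1-\eps]^2$, and let
$x=(i,j)$. Apply Proposition~\ref{prop:local} with $\eta=\delta_0/4$ and a fixed
integer $L\ge\max(L_*,2)$. With probability at least $1/2$, the values of $h$ on
the boundary of $D=x+[-L,L]^2$ are within $\delta_0L/4$ of an affine function $P$
with gradient $\nabla u(x/n)$. Condition on such values.

Their smallest and largest admissible extensions are
$\max_z(h(z)-|\cdot-z|_1)$ and $\min_z(h(z)+|\cdot-z|_1)$, with $z\in\partial D$.
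The median of these two functions and $P$ is an admissible extension. It equals
$P$ at $x$ and at the neighbors of $x$, since $\delta_0(L-1)\ge\delta_0L/4$. So
for each neighbor $y$, both functions $1\pm(h(y)-h(x))$ are at least $\delta_0$
somewhere on the conditional polytope.

A nonnegative affine function on a convex body of dimension $d$ has mean at least
$1/(d+1)$ times its maximum. Here $d=(2L-1)^2$ does not depend on $n$. So
$|\E(h(y)-h(x))|\le1-2\delta$ for some $\delta>0$, which is the claim.
\end{proof}

\section{The fluctuations of a point of the ASM polytope}
\label{sec:fluct}

We now know that $h$ is regular in the bulk, so Theorem~\ref{thm:regular} bounds
the variance of height differences there. The bulk might still move up and down
as a whole, since we have no regularity near the boundary. We exclude this by
comparing $h$ with a horizontal translate of itself, using the fact that the
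limit shape is curved.

\begin{theorem}
\label{thm:var}
For every $\eps>0$ there are $c,C>0$ such that, for large $n$ and
$\eps n\le i,j\le(1-\eps)n$, a uniform point $X$ of $ASM_n$ satisfies
\[c\log n\le\Var X[i,j]\le C\log n.\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bary}, for each closed square $A\subset\Omega$ the function
$h$ is $\delta$-regular on a square slightly larger than $nA$.
Theorem~\ref{thm:regular}(a) gives the lower bound, and also
\begin{equation}
\label{eq:diff}
\Var(h(y)-h(y'))\le C_A\log n\qquad(y,y'\in nA).
\end{equation}

Choose $\gamma\in(0,1/2)$ with $\partial_xu\ge-1+4\gamma$ on $[\eps,1-\eps]^2$.
Since $u(1,\gamma)-u(0,\gamma)=-1+2\gamma$, there is a point $z_0\in\Omega$ with
$\partial_xu(z_0)=-1+2\gamma$. Let $z$ be a lattice point nearest to $nz_0$. Put
$x=(i,j)$, let $s$ be the standard deviation of $h(x)$, and let
$k=\lfloor s/27\rfloor$. By (F3), $k\le C\sqrt n$. We may assume that $k$ exceeds
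any given constant, since otherwise $s$ is bounded.

Let $\tilde h$ be an independent copy of $h$. Extend both to $\Z^2$ by the
formula that gives their boundary values. With $e=(1,0)$, put
\[h'(y)=\tilde h(y+ke)+k,\qquad Y=h(x)-h'(x),\qquad Z=h(z)-h'(z).\]
Let $\Lambda=\{1,\ldots,n-1\}^2$. If $y\notin\Lambda$, then
$h(y)=\tilde h(y)\le h'(y)$. If $y+ke\notin\Lambda$, then
$h(y)\le h(y+ke)+k=h'(y)$. So on the event $\{Y\le0\}$, we have $h\le h'$
everywhere off $\Lambda'=(\Lambda\cap(\Lambda-ke))\setminus\{x\}$. Condition on
the values of $h$ and $h'$ off $\Lambda'$, apply (F2), and average. This gives
\begin{equation}
\label{eq:slide}
\E[Z\mid Y]\le0\qquad\text{on }\{Y\le0\}.
\end{equation}

Let $W=Z-Y$. By \eqref{eq:diff}, $\Var W\le C\log n$. By
Proposition~\ref{prop:local}, with $L=k$ and $\eta=\gamma/10$,
\[\E W=\E[h(x+ke)-h(x)]-\E[h(z+ke)-h(z)]\ge\gamma k.\]
On the event $G=\{-\gamma k/2\le Y\le0\}$, inequality \eqref{eq:slide} gives
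$\E[W\mid Y]\le\gamma k/2$. Chebyshev's inequality then yields
\[\Prob(G)\le\frac{C\log n}{\gamma^2k^2}.\]

On the other hand, $Y$ is log-concave, $|\E Y|\le2k$, and the standard deviation
of $Y$ lies between $s$ and $3s$. The interval defining $G$ lies within
$3k\le s/9$ of $\E Y$. By (L2), $\Prob(G)\ge c\gamma k/s\ge c'\gamma$. Hence
$k^2\le C\log n$, and so $s^2\le C\log n$. Since $\Var X[i,j]=s^2/4$, the theorem
follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AggIce} A. Aggarwal, Arctic boundaries of the ice model on three-bundle
domains, \emph{Invent. Math.} 220 (2020).

\bibitem{AggLoz} A. Aggarwal, Universality for lozenge tiling local statistics,
\emph{Ann. of Math.} 198 (2023).

\bibitem{AN} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings,
\emph{Arch. Ration. Mech. Anal.} 158 (2001).

\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of
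convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009.

\bibitem{BK} R. Behrend and V. Knight, Higher spin alternating sign matrices,
\emph{Electron. J. Combin.} 14 (2007).

\bibitem{BM} S. Bobkov and M. Madiman, The entropy per coordinate of a random
vector is highly constrained under convexity conditions, \emph{IEEE Trans.
Inform. Theory} 57 (2011).

\bibitem{BLL} H. Brascamp, E. Lieb and J. Lebowitz, The statistical mechanics of
anharmonic lattices, \emph{Bull. Inst. Internat. Statist.} 46 (1975).

\bibitem{BO} A. Bufetov and E. Obukhov, The limit shape of uniform alternating
sign matrices, arXiv:2612.02173.

\bibitem{CM} E. R. Canfield and B. McKay, The asymptotic volume of the Birkhoff
polytope, \emph{Online J. Anal. Comb.} 4 (2009).

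\bibitem{CDS} S. Chatterjee, P. Diaconis and A. Sly, Properties of uniform doubly
stochastic matrices, arXiv:1010.6136.

\bibitem{CAP} O. Cohen-Alloro and R. Peled, Rarity of extremal edges in random
surfaces and other theoretical applications of cluster algorithms, \emph{Ann.
Appl. Probab.} 30 (2020).

\bibitem{CEP} H. Cohn, N. Elkies and J. Propp, Local statistics for random domino
tilings of the Aztec diamond, \emph{Duke Math. J.} 85 (1996).

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for domino
tilings, \emph{J. Amer. Math. Soc.} 14 (2001).

\bibitem{DS} D. De Silva and O. Savin, Minimizers of convex functionals arising
in random surfaces, \emph{Duke Math. J.} 151 (2010).

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, A refined Brunn--Minkowski
inequality for convex sets, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
26 (2009).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential
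Equations of Second Order}, Springer, 2001.

\bibitem{Iz} H. Izanloo, \emph{The volume and Ehrhart polynomial of the
alternating sign matrix polytope}, Ph.D. thesis, Cardiff University, 2019.

\bibitem{LT} P. Lammers and M. Tassy, Macroscopic behavior of Lipschitz random
surfaces, \emph{Probab. Math. Phys.} 5 (2024).

\bibitem{Latala} R. Lata\l a, On the equivalence between geometric and arithmetic
means for log-concave measures, in \emph{Convex Geometric Analysis}, MSRI Publ.
34, 1999.

\bibitem{Liao} Y. Liao, The Airy line ensemble at the edge of uniform alternating
sign matrices, arXiv:2609.20603.

\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and
sampling algorithms, \emph{Random Structures Algorithms} 30 (2007).

\bibitem{MP} A. Magazinov and R. Peled, Concentration inequalities for
log-concave distributions with applications to random surface fluctuations,
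\emph{Ann. Probab.} 50 (2022); arXiv:2006.05393.

\bibitem{MMS} K. M\'esz\'aros, A. Morales and J. Striker, On flow polytopes,
order polytopes, and certain faces of the alternating sign matrix polytope,
\emph{Discrete Comput. Geom.} 62 (2019).

\bibitem{MiP} P. Mi\l o\'s and R. Peled, Delocalization of two-dimensional random
surfaces with hard-core constraints, \emph{Comm. Math. Phys.} 340 (2015).

\bibitem{OAI} OpenAI, Uniform real Lipschitz surfaces on the triangular lattice,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ri} T. Richthammer, Translation-invariance of two-dimensional Gibbsian
point processes, \emph{Comm. Math. Phys.} 274 (2007).

\bibitem{Savin} O. Savin, Small perturbation solutions for elliptic equations,
\emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{Sheffield} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304
(2005).

\bibitem{Striker} J. Striker, The alternating sign matrix polytope,
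\emph{Electron. J. Combin.} 16 (2009); arXiv:0705.0998.

\end{thebibliography}
\end{document}
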